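\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} \emph{#2}\par\noindent}

\title[Sparse minimal $k$-SAT formulae]{Sparse minimal $k$-SAT formulae:\\ typical structure and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed $k\ge2$, we find the sharp threshold on the number of clauses above which almost all minimal $k$-SAT formulae are unate. This answers a question of Balogh, Dong, Lidick\'y, Mani and Zhao. The same threshold applies to the Boolean functions that have a $k$-SAT formula of at most a given length. The proof rests on a weighted Tur\'an-type inequality with the best possible constant.
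\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A class defined by forbidden configurations is often dominated by one simple subclass. The model result is the theorem of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} that a typical triangle-free graph is bipartite. Prescribing the number of edges makes the problem more delicate. Following work of Pr\"omel and Steger~\cite{PS}, Osthus, Pr\"omel and Taraz~\cite{OPT} showed that bipartiteness sets in at a sharp threshold of order $n^{3/2}\sqrt{\log n}$. Balogh, Morris, Samotij and Warnke~\cite{BMSW} extended this to all cliques. We solve the corresponding problem for Boolean formulae.

\subsection{Minimal formulae with a given number of clauses}

A \emph{clause} is a conjunction of $k$ literals on distinct variables. A \emph{($k$-SAT) formula} is a set of clauses, read as their disjunction. A \emph{witness} for a clause of a formula is an assignment that satisfies this clause and no other. A clause without a witness is \emph{redundant}, and a formula without redundant clauses is \emph{minimal}. A formula is \emph{unate} if no variable occurs with both signs, and a function is unate if it has a unate formula. All unate formulae are minimal. We work with $n$ variables and put $N:=\binom nk$. For fixed $k$ and large $n$, a minimal formula has at most $N$ clauses, by a result of Meshulam~\cite{Mes} (see also~\cite{Ell}).

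Bollob\'as, Brightwell and Leader~\cite{BBL} conjectured that almost all $k$-SAT functions are unate. This was proved for $k=2$ by Allen~\cite{All}, for $k=3$ by Ilinca and Kahn~\cite{IK}, for $k=4,5$ in the work of Dong, Mani and Zhao~\cite{DMZ}, and for every fixed $k$ by Balogh, Dong, Lidick\'y, Mani and Zhao~\cite{BDLMZ}. The last paper shows that almost all minimal formulae are unate. Almost all of these have about $N/2$ clauses, so this leaves sparser formulae untouched. Its authors asked for the typical structure of minimal formulae with $m$ clauses and of functions expressible with $m$ clauses, and in particular for the threshold above which a typical such formula is unate. Our main result determines this threshold. Let
\[
m_k:=\sqrt{\frac{2k-1}{2k-2}\cdot\frac{\log n}{n}}\,\binom nk,
\]
where $\log$ is the natural logarithm.

\begin{theorem}\label{main}
Fix $k\ge2$ and $\eps>0$.
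\begin{enumerate}[\rm(i)]
\item If $(1+\eps)m_k\le m\le N$, then almost all minimal formulae with $m$ clauses are unate.
\item If $n\log^2n\le m\le(1-\eps)m_k$, then almost no minimal formulae with $m$ clauses are unate.
\end{enumerate}
Both statements also hold for the functions that have a formula with at most $m$ clauses.
\end{theorem}

In the range of (i) there are therefore $(1+o(1))2^n\binom Nm$ minimal formulae with $m$ clauses. For $k\ge3$ an approximate description persists below the threshold.

\begin{theorem}\label{approx}
Fix $k\ge3$ and $\alpha>0$. If $m\le N$ and $m/n^{k-1/2}\to\infty$, then almost all minimal formulae with $m$ clauses can be made unate by deleting at most $\alpha m$ clauses.
\end{theorem}

Our methods do not describe formulae that are sparser still.

\begin{question}
What does a typical minimal formula with $\Theta(n^{k-1/2})$ clauses look like?
\end{question}

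\subsection{Overview of the paper}

We follow the strategy that Kim, K\"uhn, Osthus and Townsend~\cite{KKOT} used for graphs without an induced even cycle. Hypergraph containers~\cite{BMS,ST} and a stability theorem show that a typical object is close to a template. One then fixes an optimal template and excludes the remaining irregularities, either by deleting exceptional vertices or by finding many ways to extend a defect to a forbidden configuration.

A \emph{unate template} is obtained by choosing one literal for each variable and taking all $N$ clauses made of these literals. For $k=2$ we need a second kind. Let $P$ be a set of literals on distinct variables and let $Y$ be the set of all other variables. The clauses consisting of a literal from $P$ and a literal of either sign on $Y$ form a \emph{split template}. The \emph{defects} of a formula $G$ with respect to a template $Q$ are the clauses in $G\setminus Q$.

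The first difficulty is the extremal problem. Call two clauses a \emph{pair} if they differ only in the sign of one variable. Suppose that a container has $y$ pairs and $x$ clauses outside pairs. The argument of~\cite{BDLMZ} gives $x+\theta y\le(1+o(1))N$, with $\theta=2$ for $k=2$, $\theta=5/3$ for $k=3$ and $\theta=1+1/\sqrt2$ for $k\ge4$. This suffices there, since a pair is worth $\log_23$ clauses in the dense count. In the sparse count it is worth two. By forbidding more subformulae, we obtain the inequality with the optimal constant
\[
\theta_k:=\Bigl(\frac k{k-1}\Bigr)^{k-1}
\]
(see Lemma~\ref{turan}). This exceeds $2$ for $k\ge3$. The proof adds a random stopping rule to a probabilistic form of Ellis's proof~\cite{Ell} of Meshulam's bound.

The second difficulty is that defects may cluster around sets of variables of any size. As in~\cite{OPT,BMSW}, we apply Janson's inequality to a subfamily of bounded degree. We control the other defects through their witnesses and the Kruskal--Katona theorem.

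Section~\ref{sec:rough} gives the approximate structure and Theorem~\ref{approx}. Section~\ref{sec:count} proves Theorem~\ref{main}(ii). After preparations in Section~\ref{sec:near}, we reduce Theorem~\ref{main}(i) to a main lemma in Section~\ref{sec:derive}. Sections~\ref{sec:one}--\ref{sec:three} bound three exceptional classes, and Section~\ref{sec:final} combines the bounds.

\section{Notation and tools}

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Clauses are treated as sets of literals, and $\ol z$ and $\ol Z$ denote negations. We write $A+x$ and $A-x$ for adding and removing an element. Positive clauses are identified with $k$-subsets of $[n]$, and assignments with their sets of true variables. We write $G[V]$ for the set of clauses of $G$ whose variables all lie in $V$. Subformulae of minimal formulae are minimal.

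We count with weights. Throughout, $p\le N/(N+1)$ and $p\sqrt n\to\infty$. Put
\[
\lambda:=\frac p{1-p},\qquad \ell:=\log(1+\lambda)\ge p,\qquad \lambda_+:=\lambda(2+\lambda).
\]
The \emph{weight} of a family $\mathcal A$ of sets is $w(\mathcal A):=\sum_{I\in\mathcal A}\lambda^{|I|}$. Define $w_+$ in the same way using $\lambda_+$, so that $w\le w_+$. The family of all subsets of an $M$-set has $w=e^{\ell M}$ and $w_+=e^{2\ell M}$. Note that $\lambda\le N$.

\begin{proposition}\label{weights}
\begin{enumerate}[\rm(i)]
\item Let $0<\eta\ll1/k$. In a set with at most $2^kM$ elements, the subsets of size at most $\eta pM$ have $w_+\le\exp(\eta^{1/2}\ell M)$.
\item The members of $\mathcal A$ of size at least $pM$ have weight at most $e^{-\ell M/2}w_+(\mathcal A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), put $x:=\eta p/\lambda_+$, so that $\eta e^{-2\ell}/2\le x\le1$. The sum is at most
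\[
x^{-\eta pM}(1+x\lambda_+)^{2^kM}\le\exp\bigl(\eta pM(\log(2/\eta)+2\ell+2^k)\bigr).
\]
Part (ii) follows from $p\log(2+\lambda)\ge\ell/2$, which is checked separately for $p\le1/2$ and $p\ge1/2$.
\end{proof}

\begin{lemma}\label{janson}
Let $H$ contain each element of a finite set independently with probability $p$.
\begin{enumerate}[\rm(i)]
\item If $\Gamma$ is a graph on this set with maximum degree at most $\Delta$, then $H$ is independent in $\Gamma$ with probability at most
\[
\min\bigl\{\exp(-(1-p\Delta)p^2e(\Gamma)),\ \exp(-p\ell e(\Gamma)/(4\Delta))\bigr\}.
\]
\item Take a list of $T$ sets of size $s\le k+2$, with repetitions allowed. Suppose that each non-empty set $I$ lies in at most $\Lambda n^{-(|I|-1)/2}$ of them. Then $H$ contains none of them with probability at most $\exp(-\Omega(\ell T/\Lambda))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Janson's inequalities~\cite[Section~2.2]{JLR} bound the probability of containing no member of a list by $\exp(-\mu+D/2)$ and by $\exp(-\mu^2/(2\mu+2D))$. Here $\mu$ is the expected number of members in $H$, and $D$ is the expected number of ordered pairs of different, intersecting entries in $H$.

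The first inequality gives the first bound in (i). For the second bound, take a matching of size at least $e(\Gamma)/(2\Delta)$ and use $1-p^2\le e^{-p\ell/2}$.

In (ii) we have $\mu=Tp^s$ and $\mu+D\le2^sT\Lambda p^{2s-1}$, which suffices for $p\le1/2$. For $p>1/2$, choose at least $T/(s\Lambda)$ disjoint members and use $1-p^s\le\min\{1-2^{-s},se^{-\ell}\}\le e^{-\Omega(\ell)}$.
\end{proof}

We use the Kruskal--Katona theorem in Lov\'asz's form~\cite{Lov}. Let $x\ge r$ be real. An $r$-graph with at most $\binom xr$ edges has at most $\binom xs$ cliques of order $s$ for $r\le s\le x$, and no larger cliques.

\section{Approximate structure of typical minimal formulae}\label{sec:rough}

This section is devoted to the following lemma.

\begin{lemma}\label{rough}
For every $\alpha>0$ there is $c>0$ such that, for large $n$, the minimal formulae with more than $\alpha pn^k$ defects with respect to every template have weight at most $\exp(\ell N-c\ell n^k)$.
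\end{lemma}

Let $\Xi(n):=\max_i\binom Ni\lambda^i$. Then $\Xi(n)\ge e^{\ell N}/(N+1)$. If $p=m/(N+1)$, then the maximum is attained at $i=m$. Hence Lemma~\ref{rough} implies Theorem~\ref{approx}.

\subsection{Tools: containers and removal}

The first tool is a special case of~\cite[Theorem~2.2]{BMS}. The second is the hypergraph removal lemma of Gowers and of Nagle, R\"odl, Schacht and Skokan, in the partite form given by Tao~\cite{Tao}.

\begin{theorem}\label{containers}
For all $s,K,\xi>0$ there is $C$ with the following property. Let $0<\tau<1$, and let $\mathcal H$ be a non-empty $s$-graph in which any $i$ vertices lie in at most $K\tau^{i-1}e(\mathcal H)/v(\mathcal H)$ edges, for all $i\in[s]$. Then there is a map $f$ such that every independent set $I$ has a subset $S$ for which $|S|\le C\tau v(\mathcal H)$, $I\setminus S\subseteq f(S)$ and $f(S)$ spans at most $\xi e(\mathcal H)$ edges.
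\end{theorem}

\begin{theorem}\label{removal}
For every $k$-graph $B$ on $[v]$ and $\zeta>0$ there is $\xi>0$ with the following property. Let $L$ be a finite set and let $E_e\subseteq L^e$ for each $e\in B$. Suppose that at most $\xi|L|^v$ points of $L^v$ project into every $E_e$. Then at most $\zeta|L|^k$ elements can be deleted from each $E_e$ so that no such point remains.
\end{theorem}

\subsection{Extremal and stability lemmas for formulae}

A \emph{homomorphism} from a formula $B$ to a formula $\Phi$ is a map between literals that commutes with negation and takes each clause of $B$ onto a clause of $\Phi$. It takes pairs to pairs. An \emph{obstruction} is a non-minimal formula that contains no pair. We call $\Phi$ \emph{$t$-safe} if no obstruction on at most $t$ variables has a homomorphism to $\Phi$.

An obstruction is \emph{sparse} if any $i\ge1$ of its clauses involve at least $k+(i-1)/2$ variables. In particular, its clauses have distinct sets of variables.

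\begin{proposition}\label{unfold}
Every obstruction $B$ on at most $t$ variables receives a homomorphism from a sparse obstruction on at most $k+2^t$ variables.
\end{proposition}
\begin{proof}
Let $C\in B$ be redundant, and set its literals to be true. There is a decision tree on the other variables in which every leaf is labelled by a clause of $B-C$ that is satisfied on reaching this leaf. Take a smallest such tree. Its root is not a leaf, and the label of each leaf contains the variable queried at its parent.

For each inner node, replace the variable queried there by a new variable in all labels below that node. The resulting labels and $C$ form a formula $B'$ that maps to $B$, and $C$ is redundant in $B'$. Sibling leaves have different sets of variables, since otherwise their labels would form a pair.

Given $i$ clauses of $B'$, group the leaves among them by parent. List $C$ first if it is present, and then the groups in order of depth. Each group has at most two clauses and contains a variable that has not occurred earlier, namely that of its parent. The first group has $k$ variables if it has one clause, and at least $k+1$ otherwise. So $B'$ is a sparse obstruction.
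\end{proof}

If $A+y,A+\ol y\in\Phi$, we call $A$ a \emph{core} and the variable $y$ a \emph{head} of $A$. A clause is \emph{plain} if it lies in no pair. An \emph{item} is a core or a plain clause. For an item $C$, let $Y(C)$ be the set of all heads of cores contained in $C$. No variable of $C$ lies in $Y(C)$.

\begin{proposition}\label{extend}
Let $1/t\ll1/r,1/k$, let $\Phi$ be $t$-safe and let $C$ be an item. Let $U$ be a set of at most $r$ variables not occurring in $C$. Then every choice of one literal for each variable in $U\cap Y(C)$ extends to a choice $J$ of one literal for each variable in $U$ such that all items contained in $C\cup J$ are subsets of $C$.
\end{proposition}
\begin{proof}
Introduce three clones of each variable in $U$. Call an item \emph{relevant} if it consists of literals from $C$ and at least one literal on $U$. A \emph{copy} of it is obtained by replacing each of its variables from $U$ by a clone. Let $B$ consist of the following clauses.
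\begin{enumerate}[(a)]
\item A clause $C^*$. This is $C$ if $C$ is plain, and $C+y_0$ with a new variable $y_0$ if $C$ is a core.
\item For each prescribed literal $y$ and each of its clones $y'$, one clause $A+\ol{y'}$, where $A\subseteq C$ is a core having the variable of $y$ as a head.
\item All copies of relevant plain clauses.
\item For any two distinct copies $A_1,A_2$ of a relevant core, the clauses $A_1+u$ and $A_2+\ol u$, with a new variable $u$ each time.
\end{enumerate}
Sending clones to their originals and the new variables to suitable heads gives a homomorphism to $\Phi$. No clause that maps to a plain clause lies in a pair of $B$, and the other clauses have distinct sets of variables. So $B$ has no pair. Since $\Phi$ is $t$-safe, $B$ is minimal.

Take a witness for $C^*$, and define $J$ by the majority value of each triple of clones. By (b), $J$ extends the prescribed choice. A relevant item inside $C\cup J$ would have two distinct copies that are true, which (c) and (d) exclude.
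\end{proof}

\begin{lemma}\label{turan}
Let $1/n\ll1/t\ll\zeta,1/k$. If a $t$-safe formula has $x$ plain clauses and $y$ pairs, then $x+\theta_ky\le(1+\zeta)N$.
\end{lemma}
\begin{proof}
Choose $1/t\ll1/r\ll\nu\ll\zeta,1/k$. Let $g(b):=b(1-b)^{k-1}$ for $0\le b\le1/k$, and $g(b):=1/(k\theta_k)$ for $1/k\le b\le1$. Then $g$ is concave and
\begin{equation}\label{eq:g}
b\max\{(1-b)^{k-1},\nu\}\le g(b)\le1/(k\theta_k).
\end{equation}
For a set $A$ of $k-1$ literals, let $b_An$ be its number of heads. Mark every plain clause, and mark each such $A$ independently with probability $q_A:=(1-\nu)k\theta_kg(b_A)$. Only items can be marked. Choose also independent uniformly random literals $z_1,\dots,z_r$.

Say that an item $C$ \emph{wins} if $C$ is marked and the following hold for some $s\le r$: the literals $z_1,\dots,z_s$ have distinct variables, $z_s\in C\subseteq\{z_1,\dots,z_s\}$, every item inside $\{z_1,\dots,z_s\}$ is a subset of $C$, and $C-z_s$ is not marked. Then $s$ is the first time at which a marked item appears, and $C$ is the unique maximal item present at that time. So at most one item wins.

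Let $j:=|C|$ and $f:=|Y(C)|/n$, and fix $s$ and $z_s\in C$. The rest of $C$ can be placed in $(j-1)!\binom{s-1}{j-1}$ ways. By Proposition~\ref{extend}, the other positions can be filled in at least $(1-o(1))((1+f)n)^{s-j}$ ways without creating an item that is not a subset of $C$. Now
\[
\sum_{s\ge j}\binom{s-1}{j-1}2^{-s}(1+f)^{s-j}=(1-f)^{-j},
\]
uniformly on compact subsets of $[0,1)$, and the partial sums increase with $f$. Hence, for each $z\in C$, the conditions on the sequence hold with $z_s=z$ with probability at least
\begin{equation}\label{eq:seq}
\frac{(1-\nu)(j-1)!}{n^j\max\{(1-f)^j,\nu\}}.
\end{equation}
By (\ref{eq:g}) and (\ref{eq:seq}), a core $A$ wins with probability at least $(1-\nu)^2\theta_k|Y(A)|\,k!/n^k$.

Now let $C$ be plain. Distinct cores $A,A'\subseteq C$ have no common head $u$, since $\{C,A+u,A'+\ol u\}$ would be an obstruction. So $f=\sum_{z\in C}b_{C-z}\le1$. By concavity,
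\[
\theta_k\sum_{z\in C}g(b_{C-z})\le k\theta_kg(f/k)=f\Bigl(1+\frac{1-f}{k-1}\Bigr)^{k-1}\le f\sum_{i=0}^{k-1}(1-f)^i=1-(1-f)^k.
\]
Therefore $\sum_{z\in C}(1-q_{C-z})\ge k\max\{(1-f)^k,\nu\}$. By (\ref{eq:seq}), $C$ wins with probability at least $(1-\nu)k!/n^k$. Summing over all items gives $(1-\nu)^2(x+\theta_ky)\le n^k/k!$.
\end{proof}

The constant $\theta_k$ cannot be increased. Take a set $Y$ of $\lfloor n/k\rfloor$ variables, and all clauses with one literal on $Y$ and $k-1$ positive literals outside $Y$. This formula is $t$-safe for all $t$ and has $(1/\theta_k+o(1))N$ pairs.

\begin{lemma}\label{stability}
Let $1/n\ll1/t\ll\zeta\ll1/k$. Every $t$-safe formula $\Phi$ with at least $(1-\zeta)N$ clauses has at most $\zeta^{1/3}n^k$ defects with respect to some template.
\end{lemma}
\begin{proof}
Given $C\in\Phi$, take a clone $c'$ of each $c\in C$. Let $B_C$ consist of $C$ and the clauses $C-c+c'$. A witness for $C$ in $B_C$ makes every $c'$ false. For a clause $D$, obtain $D'$ by replacing each literal $\ol c$ with $c\in C$ by $\ol{c'}$. If $D\in\Phi$ has the same variables as $C$ and differs from it in at least two signs, then $B_C+D'$ is an obstruction mapping to $\Phi$. Thus
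\begin{equation}\label{eq:slot}
\text{any two clauses of $\Phi$ on the same variables form a pair.}
\end{equation}

\claim{1}{If $\Psi\subseteq\Phi$ has no pair and $|\Psi|\ge(1-\nu)N$, where $\nu\ge\zeta$, then $\Psi$ has $O(\nu n^k)$ defects with respect to some unate template.}
Let $C,D_1,D_2\in\Psi$ lie on $k+1$ variables, and let $z$ be the one missing from $C$. We cannot have $z\in D_1$ and $\ol z\in D_2$, since $B_C+D_1'+D_2'$ would then be an obstruction mapping to $\Psi$.

Choose variables $z,u_1,\dots,u_{2k-2}$ independently at random, and put $R_i:=\{u_{i+1},\dots,u_{i+k-1}\}$ for $0\le i<k$. By (\ref{eq:slot}), with probability $1-O(\nu)$ each of the sets $R_i+z$ and $R_i\cup R_{i+1}$ carries exactly one clause of $\Psi$. In that case $z$ has the same sign on $R_0+z$ and on $R_{k-1}+z$. Since $R_0$ and $R_{k-1}$ are independent, giving each variable its majority sign proves the claim.
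\medskip

If $k\ge3$, then $\theta_k\ge9/4$. So Lemma~\ref{turan} shows that $\Phi$ has at most $8\zeta N$ pairs, and Claim~1 applies to its plain clauses.

Let $k=2$. Repeatedly delete a variable lying in fewer than $(1-\sqrt\zeta)n'$ clauses, where $n'$ is the current number of variables. By Lemma~\ref{turan}, this stops within $3\sqrt\zeta n$ steps. Every remaining variable then lies in at least $(1-4\sqrt\zeta)n$ clauses. By Claim~1 we may assume that some core $a$ with a head $y$ remains.

Call two variables adjacent if they carry a clause. We use two facts about any core $a$ with a head $y$. First, $\ol a$ lies in no clause $\ol ab$, as otherwise the obstruction $\{\ol a_0b,\ol a_1b,\ol a_2b,a_1u,a_2\ol u\}$ maps to $\Phi$. Second, no variable is adjacent to both $a$ and $y$. Otherwise, up to renaming literals, $\Phi$ contains one of the obstructions $\{au,uy,a\ol y\}$ and $\{ay,au,\ol uy\}$.

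By (\ref{eq:slot}), two variables carry at most two clauses. So the degree bound and the second fact show that $a$ and $y$ each have $n/2+O(\sqrt\zeta n)$ neighbours, and that all but $O(\sqrt\zeta n)$ of these adjacencies come from pairs. Let $P$ be the set of cores with head $y$, and let $Y$ be the set of heads of $a$. By the first fact, $P$ and $Y$ both have size $n/2+O(\sqrt\zeta n)$, and their variables are distinct. By the second, no clause has both variables in $P$ or both in $Y$. No literal of $\ol P$ occurs. So $\Phi$ has $O(\sqrt\zeta n^2)$ defects with respect to the split template defined by $P$.
\end{proof}

\subsection{Proof of Lemma~\ref{rough}}

Choose $1/n\ll\xi\ll1/t\ll\zeta\ll\alpha,1/k$. Let $B$ be a sparse obstruction with $v\le k+2^t$ variables. Consider the hypergraph on the set of all clauses whose edges are the images of $B$ under injective homomorphisms. Up to constants depending on $B$, it has $n^v$ edges, and any $i$ clauses lie in at most $n^{v-k-(i-1)/2}$ of them. Minimal formulae are independent sets. So Theorem~\ref{containers} applies with $\tau=n^{-1/2}$.

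Apply it for every such $B$, and intersect the containers. For each minimal $G$ we obtain subsets $S_B\subseteq G$, whose union $S$ has size $o(pn^k)$. These determine a formula $\Phi\supseteq G\setminus S$ that receives at most $\xi n^v$ homomorphisms from each $B$. By Proposition~\ref{weights}(i), the sum of $\lambda^{|S|}$ over all choices of $(S_B)$ is $\exp(o(\ell n^k))$.

Apply Theorem~\ref{removal} to each $B$, with $L$ the set of literals and $E_e$ the set of maps that take the clause of $B$ on $e$ into $\Phi$. Delete the corresponding clauses of $\Phi$. This removes at most $\zeta N/2$ clauses, and the result is $t$-safe by Proposition~\ref{unfold}.

If $|\Phi|\le(1-\zeta/2)N$, then the choices for $G\setminus S$ have weight at most $e^{(1-\zeta/2)\ell N}$. Otherwise, Lemma~\ref{stability} gives a template $Q$ with $|\Phi\setminus Q|\le2\zeta^{1/3}n^k$. For the formulae in question, $G\setminus S$ has at least $\alpha pn^k/2$ clauses in $\Phi\setminus Q$. By Proposition~\ref{weights}(ii), the choices for $G\setminus S$ have weight at most $\exp(\ell|Q|+(4\zeta^{1/3}-\alpha/4)\ell n^k)$. Since $|Q|\le N+n$, the lemma follows. \qed

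\section{The number of formulae with at most one defect}\label{sec:count}

A uniformly random $k$-graph with at least $n\log^2n-1$ edges has an isolated vertex with probability $n^{-\omega(1)}$. So for $n\log^2n\le m\le N$,
\begin{equation}\label{eq:unate}
\text{there are $(1-o(1))2^n\tbinom Nm$ unate formulae with $m$ clauses.}
\end{equation}
A unate function has only one formula. Indeed, if the formula is positive, then the function has no true set of size less than $k$. Hence every formula for it is positive, and consists of the true sets of size $k$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
There are at most $2^{n+1}\binom Nm$ unate formulae with at most $m$ clauses. So it suffices to find $\omega(2^n\binom Nm)$ functions that have a minimal formula with $m$ clauses.

Fix a clause $D=A+\ol z$ with $A$ positive. Call a $k$-graph $H$ \emph{compatible} if $A+z\notin H$ and $H$ never contains both $A+u$ and $A-a+z+u$, where $a\in A$ and $u\notin A+z$. Then $H+D$ is minimal: $A$ is a witness for $D$, the set $A+u+z$ is one for an edge $A+u$, and every other edge is its own witness.

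Suppose also that $H$ has no isolated vertex, and negate any set of variables. The resulting function is monotone and non-constant in every variable except $z$, and is not monotone in $z$ in either direction. So it determines $z$ and the signs of all other variables. Given the sign of $z$, we recover $A$ as the only true set of size $k-1$. The edges not containing $A$ are the true $k$-sets not containing $A$. Finally, $A+u\in H$ exactly when $A+u+z$ is true and contains none of those edges. So each function arises at most twice.

Let $\delta\ll\eps$ and $q:=(1+\delta)m/N$. The binomial $k$-graph of density $q$ is compatible with probability at least $(1-q)(1-(k-1)q^2)^n\ge n^{-k}$. It has fewer than $m-1$ edges with probability $n^{-\omega(1)}$, and compatibility is a decreasing property. Since $\binom N{m-1}\ge\frac mN\binom Nm$, the number of functions obtained from all $kN$ choices of $D$ is at least
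\[
2^n\binom Nm\cdot\Omega\bigl(m\exp(-(k-1)nq^2)\bigr).
\]
If $nq^2\le1$, the last factor is $\Omega(m)$. Otherwise $m=\Omega(n^{k-1/2})$, while $(k-1)nq^2\le(1-\eps)(k-1/2)\log n$. In both cases the factor tends to infinity.
\end{proof}

\section{Properties of near-templates}\label{sec:near}

From now on we assume that
\begin{equation}\label{eq:p}
(k-1)np^2\ge(1+\eps)(k-1/2)\log n,
\end{equation}
and we fix constants
\[
1/n\ll\alpha\ll\rho\ll\gamma\ll\eta\ll\beta\ll\delta\ll\eps,1/k.
\]
All estimates are uniform in $p$. The letter $V$ denotes a set of $n'\ge(1-\rho)n$ variables, and $N_1:=\binom{n'}{k-1}$.

Let $Q$ be a template. Given families $\cX,\cY$ of sets of fewer than $k$ literals, their \emph{box} is the set of clauses of $Q$ of the form $R\cup R'$ with $R\in\cX$ and $R'\in\cY$. Call $H\subseteq Q[V]$ \emph{robust on $V$} if it contains at least a $(1-\rho)p$ proportion of every box in $Q[V]$ of size at least $\rho n^k$. If $H$ is robust on $[n]$, then $H[V]$ is robust on $V$.

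\begin{proposition}\label{robust}
The subsets of $Q$ that are not robust on $[n]$ have weight at most $\exp(\ell|Q|-\rho^5\ell n^k)$.
\end{proposition}
\begin{proof}
For a $p$-random subset, a box of size $M$ fails with probability at most $\min\{e^{-\rho^2pM/2},2^Me^{-\rho\ell M}\}$. This is at most $e^{-\rho^3\ell M/6}$: use the second bound if $\ell\ge2/\rho$, and otherwise use $p\ge\ell/(1+\ell)\ge\rho\ell/3$. There are only $\exp(O(n^{k-1}))$ boxes.
\end{proof}

In the rest of this section, $Q$ is the positive template and $H$ is robust on $V$. The greedy selections below are in the spirit of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{negative}
Let $1\le j\le k$ and let $A$ be a set of $k-j$ literals. Consider the sets $L$ of clauses $A\cup\ol Z$ with $Z\subseteq V$ such that $H\cup L$ is minimal. This family has $w_+\le\exp(4\gamma\ell n^j)$.
\end{lemma}
\begin{proof}
We first show that the independent sets of $H$ have $w_+\le\exp(3\gamma\ell n)$. Call $u$ a neighbour of a $(k-1)$-set $R$ if $R+u\in H$. For $S\subseteq V$, let $W(S)$ be the set of vertices that are not neighbours of any $(k-1)$-subset of $S$. Let $\cX(S)$ be the family of $(k-1)$-sets with fewer than $\gamma pn/(4k)$ neighbours in $W(S)$.

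Given an independent set $I$, start with $S=\emptyset$. While some $(k-1)$-subset of $I$ lies outside $\cX(S)$, add its elements to $S$. At the end $|S|\le4k^2/(\gamma p)=o(pn)$, and $I$ is both a subset of $W(S)$ and a clique of $\cX(S)$.

If $|W(S)|\ge\gamma n$, then the box of $\cX(S)$ and $W(S)$ has at least $|\cX(S)|\gamma n/(2k)$ elements. At most $|\cX(S)|\gamma pn/(4k)$ of them lie in $H$. Robustness then gives $|\cX(S)|\le2k\rho n^{k-1}/\gamma\le\binom{\lfloor\gamma n\rfloor}{k-1}$. So the choices for $I\setminus S$ have $w_+\le n^{O(1)}+e^{2\gamma\ell n}$, by the Kruskal--Katona theorem. The same bound is trivial if $|W(S)|<\gamma n$. Summing over $S$ with Proposition~\ref{weights}(i) proves the assertion.

Now let $L$ be non-empty, and take a witness for some $D\in L$ in $H\cup L$. Its true variables in $V$ form an independent set $I$, which meets $Z$ for every other clause $A\cup\ol Z\in L$. If $j=1$, then $L-D$ corresponds to an independent set, and we are done. If $j\ge2$, then $|I|\le\gamma n$ by robustness. Choosing $D$, then $I$ and then $L-D$ gives $w_+\le1+n^j\lambda_+2^ne^{2\gamma\ell n^j}$, which suffices.
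\end{proof}

Let $v\notin V$. A \emph{link} of $v$ is a set $L$ of clauses on $V+v$, each involving $v$, such that $H\cup L$ is minimal. It is \emph{mixed} if it has at least $\eta pn^{k-1}/2$ defects with respect to every extension of $Q[V]$ to a template of the same kind on $V+v$.

\begin{lemma}\label{links}
The links of $v$ have weight at most $\exp(\ell N_1+O(\gamma\ell n^{k-1}))$. The mixed links have weight at most $\exp(\ell N_1-\eta^3\ell n^{k-1})$.
\end{lemma}
\begin{proof}
Let $L^+$ and $L^-$ be the families of positive $(k-1)$-sets $R$ with $R+v\in L$ and $R+\ol v\in L$ respectively. Let $L^0$ be the set of remaining clauses of $L$. By Lemma~\ref{negative}, the choices for $L^0$ have $w_+\le\exp(O(\gamma\ell n^{k-1}))$.

Join two $(k-1)$-sets if their union lies in $H$. No member of $L^+$ is joined to a member of $L^-$, since their union would be redundant. Build $S\subseteq L^-$ by adding, for as long as possible, a member with at least $\rho pn$ new neighbours. Then $|S|\le n^{k-2}/(\rho p)=o(pn^{k-1})$. So the choices for $S$ have $w_+=\exp(o(\ell n^{k-1}))$.

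Let $\cY$ consist of the sets with no neighbour in $S$, and let $\cX$ consist of the sets with fewer than $\rho pn$ neighbours in $\cY$. Then $L^-\subseteq\cX$ and $L^+\subseteq\cY$. By robustness, the box of $\cX$ and $\cY$ has size at most $2\rho n^k$.

Write $|\cX|=xN_1$ and $|\cY|=yN_1$. Take random sets $R_0,\dots,R_{k-1}\subseteq V$ as in the proof of Lemma~\ref{stability}. For each $i$, the probability that $R_i\in\cX$ and $R_{i+1}\in\cY$ is $O(\rho)$. By the Cauchy--Schwarz inequality, $|\cX\cap\cY|=O(\sqrt\rho N_1)$. If $R_0\in\cX$ and $R_{k-1}\in\cY$, then either such a step occurs or some $R_i$ lies outside $\cX\cup\cY$. Hence
\[
x+y\le1-xy/k+\gamma.
\]
This gives the first bound.

A mixed link has $|L^0|\ge\eta pn^{k-1}/4$ or $|L^+|,|L^-|\ge\eta pn^{k-1}/4$. In the first case, apply Proposition~\ref{weights}(ii) to $L^0$. In the second case, the displayed inequality suffices if $x,y\ge\eta/20$. Otherwise, apply Proposition~\ref{weights}(ii) to whichever of $L^+,L^-$ has the smaller container. The choices for $(L^+,L^-)$ then have weight at most $\exp(\ell N_1+(1/10-1/8+o(1))\eta\ell n^{k-1})$.
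\end{proof}

\section{Derivation of Theorem~\ref{main} from the main lemma}\label{sec:derive}

\begin{lemma}\label{key}
Assume {\rm(\ref{eq:p})}. Uniformly in $i$, the non-unate minimal formulae with exactly $i$ clauses have weight $o(2^n\Xi(n))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Apply Lemma~\ref{key} with $p=m/(N+1)$ and $i=m$. It shows that there are $o(2^n\binom Nm)$ non-unate minimal formulae with $m$ clauses, uniformly over the stated range. With (\ref{eq:unate}), this proves the statement for formulae.

For functions, put $m':=\lceil(1+\eps)m_k\rceil$ and take $p=m'/(N+1)$. For $i\le m'$, there are $o(2^n\binom N{m'})\lambda^{m'-i}$ non-unate minimal formulae with $i$ clauses, and $\lambda=o(1)$. So the number with at most $m$ clauses is $o(2^n\sum_{i=m'}^m\binom Ni)$. Every non-unate function under consideration has such a formula, while distinct unate formulae define distinct functions.
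\end{proof}

Given a template $Q$, let $\cF_Q$ be the family of minimal formulae $G$ with the following properties:
\begin{itemize}
\item $G$ has at most $\alpha pn^k$ defects with respect to $Q$;
\item no template of the same kind gives fewer defects;
\item $G\cap Q$ is robust on $[n]$.
\end{itemize}
Call a variable \emph{heavy} if it lies in at least $\eta pn^{k-1}$ defects. We consider three classes.
\begin{enumerate}[(F1)]
\item For unate $Q$, the class $\cF^1_Q$ consists of all $G\in\cF_Q$ with exactly $i$ clauses, at least one defect and no heavy variable.
\item For unate $Q$, the class $\cF^2_Q$ consists of all $G\in\cF_Q$ with a heavy variable.
\item For split $Q$ with $|Q|\ge(1-\rho)N$, we put $\cF^3_Q:=\cF_Q$.
\end{enumerate}
A minimal formula $G$ on $V$ is \emph{clean} if it has no heavy variable and $G\cap Q$ is robust on $V$. In Sections~\ref{sec:one} and~\ref{sec:two} we may assume by symmetry that $Q$ is the positive template.

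\section{Estimation of $w(\cF^1_Q)$}\label{sec:one}

The case $V=[n]$ of the next lemma gives $w(\cF^1_Q)=o(\Xi(n))$. This is where the constant in (\ref{eq:p}) arises.

\begin{lemma}\label{one}
Uniformly in $i$ and $V$, the clean formulae on $V$ with exactly $i$ clauses and at least one defect have weight $o(\Xi(n'))$.
\end{lemma}
\begin{proof}
Let $G$ be such a formula and let $H:=G\cap Q$. Write each defect as $D=A\cup\ol Z$ with $A,Z\subseteq V$. Its \emph{level} is $j:=|Z|$ and its \emph{support} is $A\cup Z$. We associate \emph{tests} with $D$. Each test is a set of \emph{faces} whose union is the support. It has one \emph{conflict} for every sequence $U=(u_1,\dots,u_j)$ of distinct variables in $V\setminus(A\cup Z)$.
\begin{itemize}
\item If $j<k$, choose $a_z\in A$ for each $z\in Z$. The faces of the resulting test are $A$ and the sets $A-a_z+z$. The conflict consists of the sets $B\cup U$, where $B$ is a face.
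\item If $j=k$ and $Z=\{z_1<\dots<z_k\}$, there is one test, with faces $\{z_1\},\dots,\{z_k\}$. The conflict consists of $U$ and the sets $U-u_s+z_s$ for $s\in[k]$.
\end{itemize}
No conflict is contained in $H$. Indeed, an assignment satisfying $A\cup U$ satisfies either $D$ or another member of the conflict. Faces of level $j$ have size $r_j:=\max\{k-j,1\}$.

Put $\Delta_1:=\lceil\delta/p\rceil$, and $\Delta_j:=\lceil n^{k-r_j-3/4}\rceil$ for $j\ge2$. For each $j$, choose a maximal set $\cT_j$ of tests of level-$j$ defects subject to two conditions.
\begin{enumerate}[(a)]
\item Each set is a face of at most $\Delta_j$ of these tests.
\item Each $(k-1)$-set lies in the supports of at most $\lceil n^{3/4}\rceil$ of these tests.
\end{enumerate}
A set attaining equality in (a) is \emph{$j$-saturated}, and one attaining equality in (b) is \emph{$j$-full}. Let $\cS_j$ consist of all level-$j$ defects whose support is that of a test in $\cT_j$, and let $\cS:=\bigcup_j\cS_j$. The \emph{fingerprint} of $G$ is $(\cT_j,\cS_j)_{j\in[k]}$, and it is non-empty. Put $t_1:=|\cT_1|$ and $t_2:=\sum_{j\ge2}|\cT_j|$.

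Define
\begin{equation}\label{eq:sigma}
(\sigma,\kappa):=\begin{cases}(np^2,\,2)&\text{if }p\le\delta,\\(\delta\ell n/(4k),\,N+1)&\text{if }p>\delta.\end{cases}
\end{equation}
In both cases $\sigma\Delta_1\ge\delta^2\ell n$ and $\ell n^{1/4}=o(\sigma)$. We construct $G$ by choosing the fingerprint, then $H$, and then the defects outside $\cS$.

\claim{1}{Given the fingerprint and $h$, the choices for $H$ with $h$ edges have weight at most}
\[
\kappa\,\Xi(n')\exp\bigl(-(1-O(\delta))\sigma t_1-\Omega(\delta\ell n^{3/4})t_2\bigr).
\]
Put $p':=(1-\delta)p$ if $p\le\delta$, and $p':=p$ otherwise. Let $\pi_j$ be the probability that the binomial $k$-graph of density $p'$ on $V$ contains no conflict of a test in $\cT_j$. The weight in question is at most $\kappa\Xi(n')\min_j\pi_j$. For $p>\delta$ this is immediate. For $p\le\delta$, robustness gives $h\ge(1-\rho)p\binom{n'}k$. So the binomial $k$-graph has at most $h$ edges with probability at least $1/2$, and we use that avoiding conflicts is a decreasing property.

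The conflicts of level $1$ form a graph on the $k$-sets with maximum degree at most $k\Delta_1$. Consider a test with support $T$. Its conflict for $u$ can arise from another test only if that test has support $T-v+u$ for some $v\in T$. By (b), this happens for $O(n^{3/4})$ values of $u$. So the graph has at least $(1-\delta)nt_1$ edges. Lemma~\ref{janson}(i) gives $\pi_1\le\exp(-(1-O(\delta))\sigma t_1)$.

For $j\ge2$, list the $\Omega(n^j|\cT_j|)$ conflicts with multiplicity. We check that Lemma~\ref{janson}(ii) applies with $\Lambda=O(n^{j-3/4})$.
\begin{itemize}
\item If $j<k$, then one $k$-set lies in $O(\Delta_j)$ conflicts. If $j=k$, it lies in $O(|\cT_k|+n\Delta_k)=O(n\Delta_k)$ conflicts.
\item Any $s\ge2$ members of a conflict cover $U$ and at least $k+s-1$ of its $k+j$ variables. For $s\ge3$, they therefore lie in $O(n^{j+1-s})$ conflicts, which suffices.
\item For $s=2$, at most $j-1$ variables remain to be chosen, all in the support. If exactly $j-1$ remain, we use (b) for the last one. This gives $O(n^{j-2+3/4})$ conflicts.
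\end{itemize}
Thus $\pi_j\le\exp(-\Omega(\ell n^{3/4}|\cT_j|))$. The claim follows from $\min_j\pi_j\le\pi_1^{1-k\delta}\prod_{j\ge2}\pi_j^\delta$.

\claim{2}{Given the fingerprint and $H$, the choices for the defects outside $\cS$ have weight at most $\exp(\delta\sigma t_1+O(\beta\ell n^{3/4})t_2)$.}
Let $A\cup\ol Z\notin\cS$ be a defect of level $j$, and write $r:=r_j$. None of its tests can be added to $\cT_j$. So one of the following holds.
\begin{enumerate}[(D1)]
\item Its support contains a $j$-full set.
\item $j<k$ and $A$ is $j$-saturated.
\item For some $z\in Z$, either $j<k$ and all sets $A-a+z$ with $a\in A$ are $j$-saturated, or $j=k$ and $\{z\}$ is $j$-saturated.
\end{enumerate}
There are $O(|\cT_j|n^{1/4})$ clauses satisfying (D1). Let $s_j=O(|\cT_j|/\Delta_j)$ be the number of $j$-saturated sets. By Lemma~\ref{negative}, the choices under (D2) have weight at most $\exp(4\gamma\ell n^{k-r}s_j)$.

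For (D3), let $d(z)$ be the number of $j$-saturated sets containing $z$. At most $ks_j/(\beta n)^{r-1}$ variables have $d(z)\ge(\beta n)^{r-1}$. Since no variable is heavy, Proposition~\ref{weights}(i) bounds the weight of all choices of defects at any one of them by $\exp(\eta^{1/2}\ell n^{k-1})$.

If $0<d(z)<(\beta n)^{r-1}$, then $r\ge2$. In this case $A$ is a clique of order $r$ in an $(r-1)$-graph with $d(z)$ edges. By the Kruskal--Katona theorem, there are at most $\beta nd(z)$ such sets $A$. Each gives at most $n^{j-1}$ clauses containing $A+\ol z$.

Altogether, level $j$ contributes a weight of at most
\[
\exp\bigl(O(\ell n^{1/4}+\beta\ell n^{k-r}/\Delta_j)\,|\cT_j|\bigr).
\]
Since $\beta\ll\delta$, the claim follows.
\medskip

If no set is saturated or full, then all defects lie in $\cS$, and so $h=i-|\cS|$. Otherwise $t_1\ge\Delta_1$ or $t_2\ge1$. The number of values of $h$ is then at most $N+1\le\exp(\delta\sigma t_1+\beta\ell n^{3/4}t_2)$. So by Claims~1 and~2, it remains to prove the following.

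\claim{3}{The sum of $\lambda^{|\cS|}\exp(-(1-O(\delta))\sigma t_1-\delta^2\ell n^{3/4}t_2)$ over all non-empty fingerprints is $o(1/\kappa)$.}
We include the empty fingerprint, which contributes $1$, and bound the sum by a product over the levels. On each support there are $O(1)$ choices for the tests and defects. Since $\lambda\le N$ and $\ell n^{3/4}\ge n^{1/4}$, each level $j\ge2$ contributes a factor $1+n^{-\omega(1)}$.

For level $1$, first choose the family of sets that are $1$-saturated or $1$-full. If it has size $s$, then $t_1\ge s\Delta_1/k$, and so $e^{-\delta\sigma t_1}\le e^{-\delta^3\ell ns/k}$. At most $ns$ supports contain one of these sets. By maximality, any other support that carries a test carries at least $k-1$ of them. The non-empty sets of level-$1$ defects on one support have weight $\lambda_*:=(1+\lambda)^k-1$. So level $1$ contributes at most
\[
\Bigl(1+O(\lambda_*)e^{-(1-O(\delta))(k-1)\sigma}\Bigr)^N\sum_{s\ge0}n^{ks}e^{-\delta^3\ell ns/k}\bigl(1+O(\lambda_*)e^{-\sigma/2}\bigr)^{ns}.
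\]
Since $\lambda_*e^{-\sigma/2}=o(\ell)$, the sum over $s$ is $1+n^{-\omega(1)}$. If $p>\delta$, so is the first factor. If $p\le\delta$, then $\lambda_*=O(p)$, and (\ref{eq:p}) gives
\[
Np\exp\bigl(-(1-O(\delta))(k-1)np^2\bigr)\le n^{k-1/2+o(1)}\,n^{-(1+\eps/2)(k-1/2)}=o(1).
\]
Here we used that the left-hand side decreases with $p$ in our range. This proves the claim and the lemma.
\end{proof}

\section{Estimation of $w(\cF^2_Q)$}\label{sec:two}

\begin{lemma}\label{two}
$w(\cF^2_Q)\le n^{-\omega(1)}e^{\ell N}$.
\end{lemma}
\begin{proof}
Let $X$ be the set of heavy variables of $G\in\cF_Q$. Put $x:=|X|$ and $V:=[n]\setminus X$. Then $x\le k\alpha n/\eta\le\rho n$, and $G[V]$ is clean. We claim that, given $X\ne\emptyset$ and $G[V]$, the choices for the remaining clauses have weight at most
\begin{equation}\label{eq:heavy}
\exp\bigl(x\ell(N_1-\eta^4n^{k-1})\bigr).
\end{equation}
These clauses form $x$ links, together with a set $G'$ of clauses having at least two variables in $X$. There are $O(\rho xn^{k-1})$ clauses of the latter kind.

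By the optimality of $Q$, changing the role of a variable $v\in X$ in the template leaves at least $\eta pn^{k-1}$ defects at $v$. So either the link of $v$ is mixed, or $v$ lies in at least $\eta pn^{k-1}/2$ clauses of $G'$. Hence at least $x/2$ links are mixed, or $|G'|\ge\eta pxn^{k-1}/(4k)$. By Lemma~\ref{links} and Proposition~\ref{weights}(ii), the weight is at most
\[
\exp\bigl(x\ell(N_1+O(\gamma n^{k-1}))\bigr)\Bigl(2^xe^{-\eta^3x\ell n^{k-1}/2}+e^{-\eta x\ell n^{k-1}/(8k)}\Bigr).
\]
This proves (\ref{eq:heavy}).

By Lemma~\ref{one}, the clean formulae on $V$ have total weight at most $n^{O(1)}\exp(\ell\binom{n'}k)$. There are at most $n^x$ choices for $X$, and $\binom{n'}k+xN_1\le N$. Summing over $x\ge1$ completes the proof.
\end{proof}

\section{Estimation of $w(\cF^3_Q)$}\label{sec:three}

Let $k=2$, and let $Q$ be a split template with $|Q|\ge(1-\rho)N$. It has about as many clauses as a unate template. Its weight is nevertheless smaller, because a minimal formula can use very few of its pairs.

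View $Q[V]$ as a complete bipartite graph between a set $P$ of literals and the set $Y^\pm$ of all literals on a set $Y$ of variables. Both $|P|$ and $|Y|$ are $n/2+O(\sqrt\rho n)$. The letters $a,a',a''$ denote members of $P$, and $y,y'$ denote members of $Y^\pm$.

\begin{lemma}\label{splitlinks}
If $H\subseteq Q[V]$ is robust on $V$, then the bounds of Lemma~\ref{links} hold.
\end{lemma}
\begin{proof}
Call a subset of one side \emph{dominating} if all but at most $\gamma n$ vertices of the other side have an $H$-neighbour in it. Given a non-dominating set $I$, greedily choose $S\subseteq I$ so that each new member has at least $\gamma pn/2$ new neighbours. Then $|S|=o(pn)$. Every member of $I$ has fewer than $\gamma pn/2$ neighbours among the more than $\gamma n$ non-neighbours of $S$. By robustness, at most $\gamma n$ vertices have this property. So the non-dominating sets have $w_+\le\exp(O(\gamma\ell n))$.

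Let $L$ be a link and let $u\in\{v,\ol v\}$. A witness for a clause $u\ol a\in L$ makes true all other $a'$ with $u\ol{a'}\in L$. It therefore makes all their neighbours false, so these $a'$ do not form a dominating set. Thus the choices for the clauses of $L$ meeting $\ol P$ have $w_+\le\exp(O(\gamma\ell n))$.

Put $P_u:=\{a:ua\in L\}$ and $Y_u:=\{y:uy\in L\}$. Call $u$ \emph{rich} if both $Y_u$ and $\ol{Y_u}$ are dominating. If $u$ is rich, then the following hold.
\begin{itemize}
\item No $a\in P_u$ has a neighbour in $\ol{Y_u}$, since $ua$ would be redundant.
\item No $a\in P_{\ol u}$ has a neighbour $y\in Y_u$, since $ay$ would be redundant.
\item $\ol u$ is not rich. Otherwise, by robustness, some $a$ of degree at least $3$ has neighbours $\ol y,\ol{y'}$ with $y\in Y_u$ and $y'\in Y_{\ol u}$. Whenever $a$ is true, so is one of $a\ol y,a\ol{y'},uy,\ol uy'$. So a third clause at $a$ is redundant.
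\end{itemize}
In particular, $P_u$ and $P_{\ol u}$ then lie in sets of size at most $\gamma n$ determined by $Y_u$.

Extend the template by adding $u$ to $P$ if $u$ is rich, and by adding $v$ to $Y$ if neither literal is rich. In each case, the choices for the non-defects of $L$ have weight at most $\exp(\ell n'+O(\gamma\ell n))$. Given these, the choices for its defects have $w_+\le\exp(O(\gamma\ell n))$. For mixed links, Proposition~\ref{weights}(ii) saves a further factor $e^{-\eta\ell n/4}$.
\end{proof}

\begin{lemma}\label{three}
$w(\cF^3_Q)\le\exp(\ell N-\delta p\ell n^2/12)$.
\end{lemma}
\begin{proof}
We first bound the weight of the clean formulae $G$ on $V$. Let $H:=G\cap Q$. If $ay,a\ol y\in H$, then $a$ lies in no other clause. A $p$-random subset of $Q[V]$ has this property for every $a$ with probability
\[
\pi_0\le\bigl((1-p^2)^{|Y|}+n(1-p)^{2|Y|-2}\bigr)^{|P|}\le\exp(-p\ell n^2/11).
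\]
The table lists the five types of defect. Each has conflicts that $H$ cannot contain, because the indicated clause would be redundant. The additional literals range over all choices on distinct variables.
\[
\begin{array}{c|c|c|c}
\text{group}&\text{defect}&\text{conflict}&\text{redundant clause}\\ \hline
1&aa'&\{ay,\ a'\ol y\}&aa'\\
1&a\ol{a'}&\{ay,\ a'y\}&ay\\
1&yy'&\{ay,\ a\ol{y'}\}&ay\\
2&\ol ay&\{a'y,\ a'\ol{y'},\ ay'\}&a'y\\
3&\ol a\,\ol{a'}&\{ay,\ a''y,\ a''\ol{y'},\ a'y'\}&a''y
\end{array}
\]
For each group $j$, choose a maximal set $\cT_j$ of defects with distinct sets of variables, subject to a degree bound at every variable. The bound is $\Delta_1=\lceil\delta/p\rceil$ for $j=1$, and $\lceil n^{1/4}\rceil$ otherwise. Let $\pi_j$ be the probability that a $p$-random subset of $Q[V]$ avoids their conflicts.

The conflicts of $\cT_1$ form a graph with at least $(1/2-\delta)n|\cT_1|$ edges and maximum degree at most $2\Delta_1$. By Lemma~\ref{janson}(i), $\pi_1\le\exp(-0.49\sigma|\cT_1|)$, with $\sigma$ as in (\ref{eq:sigma}).

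For $j\ge2$ there are $\Omega(n^j|\cT_j|)$ conflicts. On the variables, each is a path with $j+1$ edges that joins the two variables of its defect. Any $s\le j$ of its edges lie in $O(n^{j-s+1/4})$ conflicts. Indeed, they cover at least $s+2$ variables if they cover both ends. Otherwise they cover at least $s+1$ variables, and the degree bound applies to a missing end. The whole path occurs $O(1)$ times. So Lemma~\ref{janson}(ii), with $\Lambda=O(n^{j-3/4})$, gives $\pi_j\le\exp(-\Omega(\ell n^{3/4}|\cT_j|))$.

Fix the sets $\cT_j$ and all defects that have the same variables as one of their members. The choices for $H$ have weight at most $e^{\ell n'^2/2}\pi_1^{1-3\delta}(\pi_0\pi_2\pi_3)^\delta$. Every other defect contains a variable at which a degree bound is attained. Since $G$ is clean, Proposition~\ref{weights}(i) bounds the weight of the choices for these defects by
\[
\exp\bigl(\delta\sigma|\cT_1|+2\eta^{1/2}\ell n^{3/4}(|\cT_2|+|\cT_3|)\bigr).
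\]
Summing over the fixed data, the clean formulae on $V$ have weight at most
\[
(1+o(1))\,e^{\ell n'^2/2}\,\pi_0^\delta\,\Bigl(1+O\bigl((1+\lambda)^4-1\bigr)e^{-0.45\sigma}\Bigr)^N.
\]
The last factor is $e^{o(n)}$. This is clear for $p>\delta$. For $p\le\delta$, it holds because $np^2\ge\frac32\log n$ implies $Npe^{-0.45np^2}=o(n)$.

Finally, let $X$ be the set of heavy variables of $G\in\cF_Q^3$, which may be empty, and let $x:=|X|$. By Lemma~\ref{splitlinks}, the proof of (\ref{eq:heavy}) applies unchanged. We have $n'^2/2+xn'\le N+n/2$ and $n+\ell n=o(p\ell n^2)$. Summing over $X$ gives the lemma.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:final}

Since $\Xi(n)\ge e^{\ell N}/(N+1)$, we may discard any family of weight $n^{-\omega(1)}2^ne^{\ell N}$. By Lemma~\ref{rough}, we need only consider formulae $G$ with at most $\alpha pn^k$ defects with respect to some template. Choose a template $Q$ of that kind with the fewest defects. There are $2^n$ unate templates and at most $3^n$ split ones.

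For each $Q$, the choices for the defects have weight at most $\exp(\alpha^{1/2}\ell n^k)$ by Proposition~\ref{weights}(i). So we may discard all $G$ for which $|Q|<(1-\rho)N$. By Proposition~\ref{robust}, we may also discard those for which $G\cap Q$ is not robust.

Every remaining non-unate minimal formula with $i$ clauses lies in some $\cF^1_Q$, $\cF^2_Q$ or $\cF^3_Q$. By Lemmas~\ref{one}, \ref{two} and~\ref{three}, their total weight is at most
\[
2^n\bigl(o(\Xi(n))+n^{-\omega(1)}e^{\ell N}\bigr)+3^n\exp(\ell N-\delta p\ell n^2/12).
\]
This is $o(2^n\Xi(n))$, since $p\ell n^2\ge n\log n$ by (\ref{eq:p}). \qed

\end{document}
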